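\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ssp}{\textsc{Shortest-Superstring}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1: }}

\title{Paired Cycles and Short Superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest superstring problem asks for a string of minimum length in which every string of a given set occurs. A $2$-approximation was obtained only recently, and its main difficulty is handling periodic strings. In the absence of periodicity a factor of $2$ has been available since the work of Blum et al.\ in 1991, and the greedy algorithm does no better on such inputs.

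We give a deterministic algorithm that lowers this factor to $1\frac34$. More precisely, suppose that every prefix covering at least half of an input string has exponent at most $\beta$. Then the factor is $1+\frac{\beta}{2}+\frac{\beta}{2+2\beta}$, which is below $2$ for all $\beta<\sqrt2$. On arbitrary inputs the algorithm returns a superstring of length at most $1\frac56\OPT+\frac56B$, where $B$ is the total length of the longest borders of the input strings. The algorithm joins the cycles of a minimum cycle cover in pairs, using a single weighted matching. The analysis uses the dual of the matching problem to select a subset of the input that cannot have a short superstring.
\end{abstract}

\section{Introduction}

\paragraph{The Shortest Superstring Problem}
An instance of \ssp\ is a finite set $S$ of strings. A solution is a string containing each of them as a substring, and $\OPT$ denotes the minimum length of a solution. The problem is a basic model of assembling a DNA sequence from fragments. It is NP-hard~\cite{gallant} and MAX-SNP-hard~\cite{blum}.

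\paragraph{Previous Results}
Table~\ref{tab:previous} lists some of the known approximation factors. Most of these algorithms start with a minimum cycle cover, replace each cycle by a representative string, and then merge the representatives. The usual analysis loses a factor of $2$ when the representatives are fixed. Later progress, including Mucha's use of Lyndon words~\cite{mucha}, reduced the additional loss incurred in merging them.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Authors & Date & Factor\\
\hline
Blum, Jiang, Li, Tromp, Yannakakis~\cite{blum} & 1991 & $3$\\
Breslauer, Jiang, Jiang~\cite{breslauer} & 1997 & $2\frac{25}{42}$\\
Sweedyk~\cite{sweedyk} & 1999 & $2\frac12$\\
Mucha~\cite{mucha} & 2013 & $2\frac{11}{23}$\\
Englert, Matsakis, Vesel\'y~\cite{emv22} & 2022 & $2.475$\\
Englert, Matsakis, Vesel\'y~\cite{emv23} & 2023 & $2.466$\\
Chukhin, Kulikov, Mihajlin, Smal~\cite{chukhin} & 2026 & $2\frac13$\\
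OpenAI~\cite{openai} & 2026 & $2$\\
Yamano, Shibuya~\cite{yamano} (linear time) & 2026 & $2$\\
\hline
\end{tabular}
\caption{Selected approximation factors for unrestricted inputs.}
\label{tab:previous}
\end{table}

The last two algorithms work differently. They build cycles of total length at most $\OPT$ and spend at most the same amount again on connecting them. If no overlap on a cycle exceeds the length of that cycle, then simply opening the cycles of a minimum cycle cover achieves the same guarantee. So the analyses in this line of work give the factor $2$ at best, even when no periodicity is present.

The greedy algorithm, which repeatedly merges two strings with the largest overlap, was long conjectured to have factor $2$. Its factor is now known to lie between $2\frac25$ and $3$~\cite{greedyfalse}.

\paragraph{Our Results/Techniques}
The \emph{exponent} of a string is its length divided by its smallest period. Let $\beta(S)\ge1$ be the largest exponent of a string $x$ that is a prefix of some $s\in S$ and satisfies $|x|\ge|s|/2$. We give a polynomial-time algorithm with approximation factor
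\[
\rho(\beta)=1+\frac{\beta}{2}+\frac{\beta}{2+2\beta}\ \le\ \frac74+\frac58(\beta-1),
\qquad \beta=\beta(S).
\]
The parameter concerns each input string separately. It places no restriction on the overlaps between different strings. For instance, if all strings have length at least $k$, and no substring of length $R<k/2$ occurs twice within one of them, then $\beta\le k/(k-2R)$.

The same algorithm has factor $1\frac56$ whenever the input strings are unbordered, whatever their prefixes look like. This is a special case of an additive bound that holds for all inputs (Corollary~\ref{cor:general}).

These results fall short of a factor below $2$ for \emph{all} inputs. Example~\ref{ex:periodic} shows that our algorithm cannot achieve one.

The algorithm does not fix representatives in advance. The obstacle to choosing them freely is that the two neighbours of a cycle in the superstring may need it opened at different places. We give each cycle at most one neighbour. The best choice of neighbours and opening places can then be found exactly, by weighted matching.

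Joining the cycles of a cover by a matching is a known idea in TSP approximation, see Papadimitriou and Yannakakis~\cite{py} and Kosaraju et al.~\cite{kosaraju}. Our contribution is its analysis for superstrings. An optimal superstring may return to one cycle many times, so it does not directly provide a good matching. We use the dual solution instead to select a family of expensive cycles, and we compare only these with the optimum. In the last step a tour crosses every dual cut twice, as in Wolsey's analysis~\cite{wolsey} of the Christofides algorithm. Classifying cycles by the ratio of overlap to length is also a theme of Englert et al.~\cite{emv22}.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:algorithm} describes the algorithm, states the main theorem and derives the approximation guarantees from it. Section~\ref{sec:bounds} contains two bounds on overlaps within a cycle. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} discusses the limits of the method.

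\section{Preliminaries}
\label{sec:prelim}

\subsection{Stringology}
An integer $1\le p\le|x|$ is a \emph{period} of a string $x$ if any two letters of $x$ at distance $p$ are equal. We write $\per(x)$ for the smallest period, so the exponent of $x$ is $|x|/\per(x)$. A \emph{border} of $x$ is a proper prefix that is also a suffix. The longest border has length $|x|-\per(x)$, and $x$ is \emph{unbordered} if this number is $0$.

We assume w.l.o.g.\ that the input strings are nonempty and that none of them occurs in another. For $s,t\in S$, possibly equal, $\ov(s,t)$ is the \emph{length} of the longest proper suffix of $s$ that is a proper prefix of $t$. Merging $s_1,\dots,s_k$ in this order with these overlaps gives a string $\langle s_1,\dots,s_k\rangle$ of length $\sum_i|s_i|-\sum_{i<k}\ov(s_i,s_{i+1})$.

\begin{lemma}[Monge inequality, see Blum et al.~\cite{blum}]
\label{lem:monge}
Let $s,t,s',t'\in S$, not necessarily distinct. If $\ov(s,t)\ge\max(\ov(s,t'),\ov(s',t))$, then
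\[
\ov(s,t)+\ov(s',t')\ge\ov(s,t')+\ov(s',t).
\]
\end{lemma}

\subsection{Shortest Superstring Approximation}

\paragraph{Cycle covers}
A \emph{cycle cover} is a permutation $\pi$ of $S$, with fixed points allowed. The length of a cycle $C$ of $\pi$ is
\[
p_C=\sum_{s\in C}\bigl(|s|-\ov(s,\pi(s))\bigr).
\]
A \emph{greedy cycle cover} is obtained by scanning all pairs $(s,t)\in S\times S$ in order of nonincreasing overlap, and setting $\pi(s)=t$ whenever $s$ has no successor and $t$ has no predecessor yet.

\begin{lemma}[Blum et al.~\cite{blum}]
\label{lem:cover}
A greedy cycle cover maximizes $\sum_s\ov(s,\pi(s))$ among all cycle covers. The total length of its cycles is at most $\OPT$.
\end{lemma}

From now on $\pi$ is a fixed greedy cycle cover and $\CC$ is its set of cycles. For $X\subseteq\CC$ let $W_X=\sum_{C\in X}p_C$, and let $W=W_\CC$. We also write
\[
v(s)=\ov(s,\pi(s)),\qquad h_C=\min_{s\in C}v(s),\qquad m_C=\max_{s\in C}v(s).
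\]
A pair is rejected only because of a pair accepted earlier. Hence
\begin{equation}
\label{eq:greedy}
\ov(s,\pi(s'))\le\max(v(s),v(s'))\qquad\text{for all }s,s'\in S.
\end{equation}

\paragraph{Unrolling a cycle}
List the strings of a cycle $C$ as a periodic sequence $(t_i)$, indexed by all integers, with $t_{i+1}=\pi(t_i)$. Merging this sequence gives a two-sided infinite string $A_C$ with period $p_C$. In it $t_i$ occupies an interval $[a_i,b_i)$. Both $a_i$ and $b_i$ are strictly increasing, and $v(t_i)=b_i-a_{i+1}$. Going once around $C$ shifts the intervals by $p_C$.

In particular $\per(s)\le p_C$ for all $s\in C$. With $\beta=\beta(S)$ this gives
\begin{equation}
\label{eq:length}
v(s)<|s|\le\beta p_C\qquad\text{for all }s\in C.
\end{equation}

\paragraph{Matchings}
We use the following description of the matching polytope.

\begin{theorem}[Edmonds~\cite{edmonds}]
\label{thm:edmonds}
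The convex hull of the matchings of a graph consists of the nonnegative edge vectors that have total value at most $1$ at each vertex, and at most $(|U|-1)/2$ inside each vertex set $U$ of odd size. A maximum weight matching can be found in polynomial time.
\end{theorem}

\section{The Algorithm}
\label{sec:algorithm}

\paragraph{Description}
Opening a cycle $C$ after $s\in C$ gives the string $\langle\pi(s),\pi^2(s),\dots,s\rangle$, of length $p_C+v(s)$. So $C$ alone can be covered by a string of length $p_C+h_C$.

Two different cycles $C$ and $D$ can be opened after $s\in C$ and $s'\in D$, and then merged in either order. The shortest string obtained in this way has length $p_C+p_D+c(C,D)$, where
\[
c(C,D)=\min_{s\in C,\ s'\in D}\Bigl(v(s)+v(s')-\max\bigl(\ov(s,\pi(s')),\ov(s',\pi(s))\bigr)\Bigr).
\]
The algorithm has three steps.
\begin{enumerate}
\item Compute a greedy cycle cover.
\item Partition its cycles into singletons and pairs at minimum total cost, where $\{C\}$ costs $h_C$ and $\{C,D\}$ costs $c(C,D)$.
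\item Build the corresponding string for each part, and concatenate these strings.
\end{enumerate}
The second step is a maximum weight matching problem with weights $h_C+h_D-c(C,D)$, so the algorithm runs in polynomial time. If $\mu$ is the cost of the partition, then the output is a superstring of length $W+\mu$.

\paragraph{Analysis}
An optimal superstring may join two strings of one cycle that are not consecutive on that cycle. The following definition measures what it can gain from this. A \emph{chain} in $C$ is a sequence $s_1,\dots,s_k$ of distinct strings of $C$, with $k\ge1$. Its \emph{reach} is
\[
v(s_1)+v(s_k)-\sum_{i=1}^{k}v(s_i)+\sum_{i=1}^{k-1}\ov(s_i,\pi(s_{i+1})).
\]
For $k=1$ this is just $v(s_1)$. Let $r_C$ be the largest reach of a chain in $C$. This number is used only in the analysis.

\begin{theorem}[Main Theorem]
\label{thm:main}
For each $C\in\CC$ let $\theta_C\ge\min(h_C,r_C/2)$. Then there are a number $F\ge0$ and a family $X\subseteq\{C\in\CC: h_C>\theta_C\}$ such that
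\[
\mu\le\sum_{C\in\CC}\theta_C+F,\qquad
F\le\sum_{C\in X}(h_C-\theta_C),\qquad
W_X+2F\le\OPT.
\]
\end{theorem}

To apply the theorem we need bounds on $r_C$. In Section~\ref{sec:bounds} we show that $r_C\le m_C$ whenever $h_C\ge\beta p_C/2$ (Lemma~\ref{lem:reach-aperiodic}), and that always $r_C\le2m_C-h_C$ (Lemma~\ref{lem:reach-general}). Each of these gives an approximation guarantee.

\begin{corollary}
\label{cor:factor}
The output has length at most $\rho(\beta)\OPT$, where $\beta=\beta(S)$. The factor is $1\frac34$ for $\beta=1$, and it is smaller than $2$ for $\beta<\sqrt2$.
\end{corollary}

\begin{proof}
Let $\theta_C=\beta p_C/2$. If $\theta_C<h_C$, then $r_C\le m_C\le2\theta_C$ by Lemma~\ref{lem:reach-aperiodic} and~\eqref{eq:length}. So Theorem~\ref{thm:main} applies. Since $h_C\le\beta p_C$, its second inequality gives $F\le\frac\beta2W_X$. The third then gives $\frac2\beta F+2F\le\OPT$. Therefore
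\[
W+\mu\le\Bigl(1+\frac\beta2\Bigr)W+\frac{\beta}{2+2\beta}\OPT\le\rho(\beta)\OPT.
\]
Finally, $2-\rho(\beta)=(2-\beta^2)/(2+2\beta)$.
\end{proof}

\begin{corollary}
\label{cor:general}
Let $E=\sum_{C\in\CC}\max(0,m_C-p_C)$. For every input the output has length at most
\[
\frac{11}{6}\OPT+\frac56E.
\]
Moreover, $E$ is at most the total length $B$ of the longest borders of the input strings. If every input string has exponent at most $\alpha$, then the approximation factor is at most $1+\frac56\alpha$.
\end{corollary}

\begin{proof}
Let $\theta_C=\min(h_C,m_C-h_C/2)$. Theorem~\ref{thm:main} applies by Lemma~\ref{lem:reach-general}. Averaging its two upper bounds on $F$ with weights $\frac23$ and $\frac13$, we get
\[
\mu\le\sum_{C\notin X}\theta_C+\sum_{C\in X}\Bigl(\frac13\theta_C+\frac23h_C-\frac16p_C\Bigr)+\frac16\OPT.
\]
A term of the first sum is at most $\frac13h_C+\frac23(m_C-\frac12h_C)=\frac23m_C$. A term of the second sum is at most $\frac13m_C+\frac12h_C-\frac16p_C\le\frac56m_C-\frac16p_C$. Both are at most $\frac23p_C+\frac56\max(0,m_C-p_C)$. So $W+\mu\le\frac53W+\frac16\OPT+\frac56E$, and the first claim follows from $W\le\OPT$.

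If $s\in C$ has $v(s)=m_C$, then $m_C-p_C\le|s|-\per(s)$. Summing over the cycles gives $E\le B$. If all exponents are at most $\alpha$, then $|s|-\per(s)\le(\alpha-1)p_C$, and so $E\le(\alpha-1)\OPT$.
\end{proof}

\section{The General Bounds}
\label{sec:bounds}

We first show that a long overlap between two strings of a cycle has to agree with their positions on the cycle, unless it is periodic.

\begin{lemma}
\label{lem:aligned}
Let $\beta=\beta(S)$. If $s,t\in C$, then $\ov(s,t)\le\max(v(s),\beta p_C/2)$.
\end{lemma}

\begin{proof}
Let $o=\ov(s,t)$ and assume $o>\beta p_C/2$. Unroll $C$, and let $s=t_i$ and $t=t_j$. The prefix $x$ of $t$ of length $o$ occurs in $A_C$ at positions $a_j$ and $b_i-o$.

\case{1} These positions are congruent modulo $p_C$. Then we can choose $j$ so that $a_j=b_i-o$. Since $o<|s|$, we have $a_j>a_i$, and so $j\ge i+1$. Hence $o=b_i-a_j\le b_i-a_{i+1}=v(s)$.

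\case{2} They are not congruent. Then $x$ has two occurrences in $A_C$ at some distance $d$ with $1\le d\le p_C/2$. As $d<o$, it is a period of $x$, and the exponent of $x$ is at least $o/d>\beta$. But $o>\beta p_C/2\ge|t|/2$ by~\eqref{eq:length}. This contradicts the definition of $\beta(S)$.
\end{proof}

\begin{lemma}
\label{lem:reach-aperiodic}
If $h_C\ge\beta(S)\,p_C/2$, then $r_C\le m_C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:aligned}, every chain in $C$ satisfies $\ov(s_i,\pi(s_{i+1}))\le v(s_i)$ for $i<k$. So its reach is at most $v(s_1)$.
\end{proof}

Without any assumption on periods, the Monge inequality still gives a weaker bound.

\begin{lemma}
\label{lem:reach-general}
For every $C\in\CC$ we have $r_C\le2m_C-h_C$.
\end{lemma}

\begin{proof}
For a chain $s_1,\dots,s_k$ let $v_i=v(s_i)$ and $o_i=\ov(s_i,\pi(s_{i+1}))$. It suffices to prove
\begin{equation}
\label{eq:chain}
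\sum_{i=1}^kv_i-\sum_{i=1}^{k-1}o_i\ge h_C.
\end{equation}
We use induction on $k$. By~\eqref{eq:greedy} we have $o_i\le\max(v_i,v_{i+1})$.

\case{1} Some $1<i<k$ has $v_i\ge\max(v_{i-1},v_{i+1})$. Then $v_i\ge\max(o_{i-1},o_i)$. Lemma~\ref{lem:monge}, applied to the pair $(s_i,\pi(s_i))$, gives
\[
v_i+\ov(s_{i-1},\pi(s_{i+1}))\ge o_{i-1}+o_i.
\]
So deleting $s_i$ from the chain does not increase the left-hand side of~\eqref{eq:chain}, and the induction hypothesis applies.

\case{2} There is no such $i$ (this includes $k\le2$). Then $v_1\ge\dots\ge v_a\le\dots\le v_k$ for some $a$. Hence $o_i\le v_i$ for $i<a$, and $o_i\le v_{i+1}$ for $i\ge a$. The left-hand side of~\eqref{eq:chain} is therefore at least $v_a\ge h_C$.
\end{proof}

\section{The Proof of the Main Theorem}
\label{sec:proof}

In Subsection~\ref{subsec:walk} we derive a lower bound on $\OPT$ from an arbitrary family of cycles. In Subsection~\ref{subsec:dual} we choose the family, and in Subsection~\ref{subsec:finish} we combine the two.

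\subsection{A Lower Bound from a Family of Cycles}
\label{subsec:walk}

\begin{lemma}
\label{lem:walk}
Let $X\subseteq\CC$ be nonempty. There is a sequence $C_1,\dots,C_l$ of cycles of $X$, in which every cycle of $X$ appears and consecutive cycles are different, such that
\[
\OPT\ge W_X+h_{C_1}+h_{C_l}+\sum_{i=1}^{l-1}c(C_i,C_{i+1})-\sum_{i=1}^lr_{C_i}.
\]
\end{lemma}

\begin{proof}
Let $S_X$ be the set of strings on the cycles of $X$. Order them by their first occurrences in an optimal superstring, and let $s^+$ denote the successor of $s$ in this order. No input string contains another, so both ends of these occurrences increase strictly. Also $\sum_{s\in S_X}|s|=W_X+\sum_{s\in S_X}v(s)$. Hence
\begin{equation}
\label{eq:order}
\OPT\ge W_X+\sum_{s\in S_X}v(s)-\sum_{s\text{ not last}}\ov(s,s^+).
\end{equation}
Split the order into maximal blocks of consecutive strings from one cycle. Let the $i$-th block, $1\le i\le l$, belong to the cycle $C_i$, begin with $\pi(f_i)$ and end with $e_i$. By the definition of $c$,
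\[
\ov(e_i,e_i^+)=\ov(e_i,\pi(f_{i+1}))\le v(e_i)+v(f_{i+1})-c(C_i,C_{i+1})\qquad(i<l).
\]
Let $I=S_X\setminus\{e_1,\dots,e_l\}$. Substituting into~\eqref{eq:order} gives
\[
\OPT\ge W_X+v(f_1)+v(e_l)+\sum_{i=1}^{l-1}c(C_i,C_{i+1})+Q,
\]
where
\[
Q=\sum_{s\in S_X}v(s)-\sum_{s\in I}\ov(s,s^+)-\sum_{i=1}^l\bigl(v(f_i)+v(e_i)\bigr).
\]
Since $v(f_1)\ge h_{C_1}$ and $v(e_l)\ge h_{C_l}$, it remains to show that $Q\ge-\sum_ir_{C_i}$.

For $s\in I$ put $\varphi(s)=\pi^{-1}(s^+)$. This is a bijection from $I$ to $S_X\setminus\{f_1,\dots,f_l\}$, and $\varphi(s)$ lies on the same cycle of $\pi$ as $s$. The arcs $s\to\varphi(s)$ therefore partition $S_X$ into $l$ paths and some closed orbits. Each path starts at some $f_i$, ends at some $e_j$, and may consist of a single string. We split $Q$ accordingly, using $\ov(s,s^+)=\ov(s,\pi(\varphi(s)))$.

The path starting at $f_i$ is a chain in $C_i$. Its contribution to $Q$ is the negative of its reach, and so is at least $-r_{C_i}$.

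A closed orbit $Z$ contributes $\sum_{s\in Z}\bigl(v(s)-\ov(s,\pi(\varphi(s)))\bigr)$. Replacing $\pi(s)$ by $\pi(\varphi(s))$ for all $s\in Z$ gives another cycle cover. So this contribution is nonnegative by Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Choosing the Family}
\label{subsec:dual}

In Lemma~\ref{lem:walk} we lose $r_C$ at every visit to $C$, and we have no control over the number of visits. So we need a family in which the terms $c(C,D)$ always make up for this loss. We say that a set of cycles \emph{separates} $C$ and $D$ if it contains exactly one of them.

\begin{lemma}
\label{lem:dual}
For any real numbers $\theta_C$, $C\in\CC$, there are a family $X\subseteq\CC$ and numbers $\lambda_A\ge0$, indexed by the nonempty subsets $A$ of $X$, such that:
\begin{enumerate}
\item $\sum_A\lambda_A\ge\mu-\sum_{C\in\CC}\theta_C$,
\item $0<\sum_{A\ni C}\lambda_A\le h_C-\theta_C$ for all $C\in X$,
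\item $\sum_{A\text{ separates }C,D}\lambda_A\le c(C,D)-\theta_C-\theta_D$ for all distinct $C,D\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear program with a variable $x_C\ge0$ for each cycle and a variable $x_{CD}\ge0$ for each unordered pair of distinct cycles. It minimizes $\sum h_Cx_C+\sum c(C,D)x_{CD}$ subject to
\[
\sum_{C\in U}x_C+\sum_{C\in U,\ D\notin U}x_{CD}\ge1\qquad\text{for all }U\subseteq\CC\text{ of odd size},
\]
with equality when $|U|=1$. Given the equalities, the left-hand side equals $|U|-2\sum_{\{C,D\}\subseteq U}x_{CD}$. So these are the constraints of Theorem~\ref{thm:edmonds}, with $x_C$ as slack variables, and the optimum is $\mu$.

By duality there are numbers $y_U$, for $|U|$ odd, such that $y_U\ge0$ when $|U|\ge3$, and
\[
\sum_Uy_U=\mu,\qquad\sum_{U\ni C}y_U\le h_C,\qquad\sum_{U\text{ separates }C,D}y_U\le c(C,D).
\]
Put $z_{\{C\}}=y_{\{C\}}-\theta_C$, and $z_U=y_U$ for $|U|\ge3$. For $Y\subseteq\CC$ define
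\[
\Phi(Y)=\sum_{U:\ U\cap Y\ne\emptyset}z_U.
\]
Let $X$ be an inclusion-minimal maximizer of $\Phi$, and for nonempty $A\subseteq X$ let
\[
\lambda_A=\sum_{U:\ U\cap X=A}z_U.
\]
If $|A|\ge2$, then only sets with $|U|\ge3$ contribute, so $\lambda_A\ge0$. For singletons, the choice of $X$ gives $\lambda_{\{C\}}=\Phi(X)-\Phi(X\setminus\{C\})>0$.

The first claim holds because $\sum_A\lambda_A=\Phi(X)\ge\Phi(\CC)=\mu-\sum_C\theta_C$. For $C,D\in X$, whether $U$ contains $C$ and whether it separates $C$ and $D$ depend only on $U\cap X$. So the upper bounds in the other two claims are the dual constraints, rewritten in terms of $z$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}
\label{subsec:finish}

\begin{proof}
Take $X$ and $\lambda$ from Lemma~\ref{lem:dual}, and let $F=\sum_A\lambda_A$. The first claim of that lemma is the first inequality of the theorem. The second claim shows that $h_C>\theta_C$ for $C\in X$. Summing it over $X$ gives $F\le\sum_{C\in X}(h_C-\theta_C)$.

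It remains to prove $W_X+2F\le\OPT$, which is clear for $X=\emptyset$. Otherwise take the sequence $C_1,\dots,C_l$ from Lemma~\ref{lem:walk}. For $C\in X$ we have $h_C>\theta_C\ge\min(h_C,r_C/2)$, and so $r_C\le2\theta_C$. Therefore
\[
\OPT-W_X\ge(h_{C_1}-\theta_{C_1})+\sum_{i=1}^{l-1}\bigl(c(C_i,C_{i+1})-\theta_{C_i}-\theta_{C_{i+1}}\bigr)+(h_{C_l}-\theta_{C_l}).
\]
Let $C_0=C_{l+1}$ be a dummy element outside $\CC$. By Lemma~\ref{lem:dual} the right-hand side is at least
\[
\sum_A\lambda_A\cdot\bigl|\{0\le i\le l: A\text{ separates }C_i,C_{i+1}\}\bigr|.
\]
For each nonempty $A\subseteq X$, the sequence $C_0,\dots,C_{l+1}$ starts outside $A$, visits $A$, and ends outside $A$. So each $\lambda_A$ is counted at least twice, and $\OPT-W_X\ge2F$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Limits of the Algorithm}

We do not know whether the factor $1\frac34$ is tight for our algorithm. The first example shows that its true factor for $\beta=1$ is at least $1\frac12$.

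\begin{example}
\label{ex:aperiodic}
Let $x=x_1\cdots x_{k-1}$, where the letters $x_1,\dots,x_{k-1},a_1,\dots,a_n$ are all distinct. Let $S$ consist of the $k$ rotations of $a_ix$, for each $i=1,\dots,n$. No input string repeats a letter, so $\beta(S)=1$. The superstring $xa_1xa_2x\cdots a_nx$ shows that $\OPT\le nk+k-1$.

No overlap exceeds $k-1$. So the greedy cycle cover may put the rotations of each $a_ix$ on a separate cycle of length $k$, with all overlaps equal to $k-1$. Then every singleton and every pair costs at least $k-1$, and the output has length at least $nk+\frac n2(k-1)$. The resulting lower bound on the factor tends to $1\frac12$ as $n,k\to\infty$.
\end{example}

The second example shows that some restriction on periodicity is necessary. The strings are those of Chukhin et al.~\cite{chukhin}.

\begin{example}
\label{ex:periodic}
Let $s_p=0^{p-1}1\,0^{p-1}1\,0^{p-2}$ for $p=2,\dots,n$. Then $\ov(s_p,s_p)=2p-2$. For $p\ne q$ an overlap contains the letter $1$ at most once, so $\ov(s_p,s_q)\le\min(2p-2,2q-1)\le p+q-2$. Hence the loops form a greedy cycle cover, with $W=\sum_{p=2}^np$.

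A singleton costs $2p-2$ and a pair costs at least $p+q-2$. So the output has length at least $2W-n$. On the other hand $\ov(s_p,s_{p-1})=2p-3$, and $\langle s_n,\dots,s_2\rangle$ has length $W+n$. Since $W$ is quadratic in $n$, the factor of our algorithm on unrestricted inputs is at least $2$.
\end{example}

\subsection{The Greedy Algorithm}

On the input of Example~\ref{ex:aperiodic}, the greedy algorithm may first merge the rotations of each $a_ix$ into $a_ixa_ix_1\cdots x_{k-2}$, always with the largest possible overlap $k-1$. Each of the resulting strings begins with a letter that occurs in no other, so no two of them overlap. The output has length $n(2k-1)$.

So the factor of the greedy algorithm is at least $2$ already for $\beta=1$. The same holds for any algorithm that opens each cycle at an arbitrary smallest overlap and then merges the resulting strings, even if it merges them optimally. Our algorithm avoids this loss by choosing where to open a cycle together with its partner.

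\end{document}
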